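\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\spnewtheorem{assumption}[theorem]{Assumption}{\bfseries}{\upshape}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\mS}{{\mu\Sigma}}
\newcommand{\Ss}{\Sigma^{\star}}
\newcommand{\Sb}{\overline{\Sigma}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\Hd}{\mathsf{Hd}}
\newcommand{\inv}[2]{#1^{-1}[#2]}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\xto}[1]{\xrightarrow{#1}}
\newcommand{\unit}{\mathsf{unit}}
\newcommand{\nat}{\mathsf{nat}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\Dn}{{\Downarrow}}
\newcommand{\xTCL}{\textbf{xTCL}}
\renewcommand{\rho}{\varrho}

\begin{document}
\title{The Exact Scope of Induction up to $\square$ in\\
Higher-Order Mathematical Operational Semantics}
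\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Exact Scope of Induction up to $\square$}
\institute{}
\maketitle

\begin{abstract}
Goncharov, Santamaria, Schr\"oder, Tsampas and Urbat have reduced proofs by
logical predicates to a one-step check, \emph{induction up to $\square$}, for
languages given by relatively flat higher-order GSOS laws. Relative flatness
ranks operation symbols, and it excludes even the recursor of System~T. We
prove the principle under the weaker condition of \emph{semantic flatness},
which ranks operations together with their arguments. We then establish a
converse. For an arbitrary law over a topos, with functors preserving inverse
images, we determine the terms that the principle is guaranteed to reach. It
follows that a law is semantically flat if and only if the principle is sound
after one no-op operator has been added. This operator is unnecessary for
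first-order laws and cannot be omitted in general. Soundness is
$\Pi^1_1$-complete already for finite first-order specifications. Finally, we
derive an abstract normalization criterion that covers System~T and is
complete for semantically flat laws.
\end{abstract}

\section{Introduction}

A proof by logical predicates strengthens a property $P$ of programs to one
that is stable under evaluation and under application to arguments satisfying
it. The stronger property is then proved by structural induction. The method
goes back to Tait~\cite{tait}, and a large part of every such proof does not
depend on~$P$.

Goncharov, Santamaria, Schr\"oder, Tsampas and Urbat~\cite{gsstu} isolated
that part within \emph{higher-order abstract GSOS}~\cite{gmstu}, an extension
of Turi and Plotkin's bialgebraic semantics~\cite{tp} in which a language is a
law $\rho$ relating a syntax functor to a mixed-variance behaviour functor.
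They take the strengthening to be a \emph{locally maximal logical refinement}
$\square P$ and prove the principle of \emph{induction up to $\square$}: if
every operation sends arguments in $\square P$ to a term in $P$, then $P$ holds
everywhere. Their hypothesis, \emph{relative flatness}, is that the operation
symbols can be ranked so that the target of a rule for $\mathsf f$ has a head
of rank at most that of $\mathsf f$, and only symbols of smaller rank below the
head.

Some hypothesis is needed, because a fixed point combinator invalidates the
principle. However, relative flatness also forbids the usual rule for primitive
recursion. This raises the question of the laws for which the principle is
true. Our contributions are as follows.

\begin{enumerate}
\item[(i)] We prove induction up to $\square$ for every law whose
  \emph{configurations}, i.e.\ operations applied to actual arguments, admit a
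  well-founded ranking (Theorem~\ref{thm:upto}). The categorical assumptions
  are those of~\cite{gsstu}, and the theorem proved there is a special case
  (Proposition~\ref{prop:relflat}).
\item[(ii)] Under mild further assumptions we show that this is optimal, by
  \begin{enumerate}
  \item[(a)] determining, for an arbitrary law, the terms that the principle
    is guaranteed to reach (Theorem~\ref{thm:exact});
  \item[(b)] deducing that \emph{semantic flatness} of $\rho$ is equivalent to
    soundness of the principle for $\rho$ extended by a no-op, and in the
    first-order case to soundness for $\rho$ itself
    (Corollary~\ref{cor:iff}); and
  \item[(c)] showing that the no-op cannot be dropped in general
    (Example~\ref{ex:accident}), and that no decidable or even arithmetical
    rule format is exact (Theorem~\ref{thm:pi11}).
  \end{enumerate}
\item[(iii)] We give a normalization criterion (Theorem~\ref{thm:sn}) that,
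  unlike the abstract criterion of~\cite{gsstu}, applies to recursors and to
  nondeterministic behaviour.
\end{enumerate}

\paragraph{Related work}
The coinductive step in the proof of Theorem~\ref{thm:upto} is that
of~\cite{gsstu}, applied to sets of configurations in place of summands of the
signature. Relative flatness is also the hypothesis of the recent bialgebraic
denotational semantics of~\cite{gptuv}. The step-indexed relations
of~\cite{gmtu} accommodate recursive types, but they serve a different purpose,
namely proving contextual equivalence.

The idea of tracing calls through right-hand sides is that of \emph{dependency
pairs}~\cite{ag}. Their \emph{static} higher-order
form~\cite{kisb,fk,bgh,ghkv} combines it with computability predicates, and
the concrete instances of Theorem~\ref{thm:sn} are close relatives of those
results. Ranking a symbol according to its arguments is the idea of
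\emph{semantic labelling}~\cite{zantema}. These works concern termination of
rewriting, for which the static method is incomplete~\cite{fk}. Our results
concern arbitrary predicates and behaviour functors and permit infinite
computations. It is the quantification over all predicates that makes a
converse possible. Theorem~\ref{thm:pi11} is an analogue of the
$\Pi^1_1$-completeness of dependency pair problems~\cite{egz}.

\section{Preliminaries}

\subsection{Categories and Predicates}

We adopt the standing assumptions of~\cite{gsstu}.

\begin{assumption}\label{ass:base}
The category $\C$ is complete, well-powered and extensive, and its strong
epimorphisms are pullback-stable. The functor $\Sigma\colon\C\to\C$ has free
algebras, and $B\colon\C^{\mathsf{op}}\times\C\to\C$ is a bifunctor with a
fixed predicate lifting~$\Bb$.
\end{assumption}

\noindent\emph{Predicates.}
A \emph{predicate} on $X$ is a subobject $Q\mono X$. Predicates on $X$ form a
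complete lattice with top $\top$, and $\mu$ and $\nu$ denote least and greatest
fixed points in such lattices. The direct image $f[-]$ is left adjoint to the
inverse image $\inv{f}{-}$. We say that $f$ \emph{maps $Q$ into $Q'$} if
$f[Q]\le Q'$. The predicate $\Sb Q$ is the image of $\Sigma Q\to\Sigma X$; if
$f$ maps $Q$ into $Q'$, then $\Sigma f$ maps $\Sb Q$ into $\Sb Q'$.

The lifting $\Bb$ assigns to $s\colon S\mono X$ and $Q\mono Y$ a predicate
$\Bb(S,Q)$ on $B(X,Y)$. If $f$ maps $S'$ into $S$ and $g$ maps $Q$ into $Q'$,
then
\begin{equation}\label{eq:lift}
 B(f,g)\text{ maps }\Bb(S,Q)\text{ into }\Bb(S',Q').
\end{equation}
When $B$ preserves monos in its second argument, the \emph{canonical} lifting
is $\Bb(S,Q)=\inv{B(s,Y)}{B(S,Q)}$. It says that labels in $S$ lead to states
in~$Q$.

\smallskip\noindent\emph{Algebras.}
The free algebra on $X$ has structure $\kappa\colon\Sigma\Ss X\to\Ss X$ and
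unit $\eta\colon X\to\Ss X$. The initial algebra is $(\mS,\iota)$. An algebra
$a\colon\Sigma X\to X$ has an evaluation map $\hat a\colon\Ss X\to X$, with
$\hat a\cdot\eta=\id$ and $\hat a\cdot\kappa=a\cdot\Sigma\hat a$.
\emph{Structural induction} says that a subalgebra of $\Ss X$ containing
$\eta[\top]$ is $\top$; in particular, $\mS$ has no proper subalgebra.

\subsection{Higher-Order Abstract GSOS}

We fix a ($0$-pointed) \emph{higher-order GSOS law}~\cite{gmstu}, that is, a
family
\[ \rho_{X,Y}\colon\Sigma(X\times B(X,Y))\to B(X,\Ss(X+Y)) \]
dinatural in $X$ and natural in $Y$. It is \emph{first-order} if $B$ does not
depend on its first argument. Put $\tilde\rho_X=B(X,\Ss\nabla)\cdot\rho_{X,X}$,
where $\nabla$ is the codiagonal. A \emph{$\rho$-bialgebra} $(X,a,c)$ consists
of $a\colon\Sigma X\to X$ and $c\colon X\to B(X,X)$ such that
\begin{equation}\label{eq:bialg}
 c\cdot a=B(X,\hat a)\cdot r,\qquad\text{where}\quad
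 r=\tilde\rho_X\cdot\Sigma\langle\id,c\rangle\colon\Sigma X\to B(X,\Ss X).
\end{equation}
We think of $\Sigma X$ as the object of \emph{configurations}
$\mathsf f(x_1,\dots,x_k)$. The map $r$ applies the rules to a configuration
and leaves their targets unevaluated. The \emph{operational model} is the
unique bialgebra of the form $(\mS,\iota,\gamma)$. A \emph{morphism}
$h\colon(X',a',c')\to(X,a,c)$ is an algebra morphism with
$B(X',h)\cdot c'=B(h,X)\cdot c\cdot h$. Data belonging to the domain of a
morphism are marked by primes. The second part of the next lemma is
from~\cite{gmstu}; the appendix proves both parts.

\begin{lemma}\label{lem:morph}
Every bialgebra morphism $h$ satisfies
$B(X',\Ss h)\cdot r'=B(h,\Ss X)\cdot r\cdot\Sigma h$. Every algebra morphism
from the operational model to a bialgebra is a bialgebra morphism.
\end{lemma}

\paragraph{Typed Combinatory Logic.}
The calculus \xTCL{} of~\cite{gsstu} lives in $\Set^\Ty$, where $\Ty$ is the
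set of simple types over $\unit$. Its behaviour functor is given by
$B_\unit(X,Y)=Y_\unit+1$ and
$B_{\sigma\to\tau}(X,Y)=Y_{\sigma\to\tau}+Y_\tau^{X_\sigma}$. Thus a term
reduces ($\to$), terminates ($\checkmark$), or acts as a function ($\xto{t}$).
Writing application as juxtaposition, the rules are
\begin{gather*}
 \mathsf e\,\checkmark\qquad \mathsf I\xto{t}t\qquad
 \mathsf K\xto{t}\mathsf K'(t)\qquad \mathsf K'(p)\xto{t}p\qquad
 \frac{p\to p'}{p\,q\to p'\,q}\qquad \frac{p\xto{q}p'}{p\,q\to p'}\\
 \mathsf S\xto{t}\mathsf S'(t)\qquad \mathsf S'(p)\xto{t}\mathsf S''(p,t)\qquad
 \mathsf S''(p,q)\xto{t}(p\,t)\,(q\,t).
\end{gather*}

\subsection{Logical Predicates and Relative Flatness}

The following notions are from~\cite{gsstu}. Let $c\colon X\to B(X,X)$. A
predicate $Q\mono X$ is an \emph{$S$-relative invariant} if
$c[Q]\le\Bb(S,Q)$, and $S$ is \emph{logical} if it is an $S$-relative
invariant. A \emph{locally maximal logical refinement} of $P$ is a logical
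predicate $S\le P$ that contains every $S$-relative invariant $Q\le P$.

On $\Set^\Ty$, suppose that $\Bb_\tau(S,Q)$ depends on $S$ only at types
smaller than $\tau$, and on $Q$ only at types no larger than $\tau$. Then every
$P$ has exactly one such refinement $\square P$~\cite[Sec.~3.3]{gsstu}. This
applies to all our higher-order examples.

\begin{definition}
An \emph{instance} for $\rho$ is a pair $(P,S)$ of predicates on $\mS$ such
that $S$ is a locally maximal logical refinement of $P$ for $\gamma$ and
$\Sb S\le\inv{\iota}{P}$. Induction up to $\square$ is \emph{sound for $\rho$}
if $S=\top$, and hence $P=\top$, for every instance.
\end{definition}

Let $\Sigma=\coprod_{j\in J}\Sigma_j$ for a well-founded strict partial order
$(J,\prec)$, with coproducts over all subsets of $J$ assumed to exist. Put
$\Sigma_{\prec j}=\coprod_{k\prec j}\Sigma_k$ and
$E_j=\Ss_{\prec j}+\Sigma_j\Ss_{\prec j}$. The law $\rho$ is \emph{relatively
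flat} if it arises from (di)natural families
\[ \rho^j_{X,Y}\colon\Sigma_j(X\times B(X,Y))\to B(X,E_j(X+Y)) \]
through the canonical maps $\varepsilon_j\colon E_j\to\Ss$. It \emph{admits a
predicate lifting} if the $\Sigma_j$ preserve strong epimorphisms and each
$\rho^j$ maps $\Sb_j(S\times\Bb(S,Q))$ into $\Bb(S,\overline E_j(S+Q))$, where
$\overline E_j=\overline{\Ss_{\prec j}}+\Sb_j\overline{\Ss_{\prec j}}$. The
theorem of~\cite[Sec.~4.1]{gsstu} states that induction up to $\square$ is
sound for relatively flat laws that admit a predicate lifting.

\section{Induction up to $\square$ via Rankings}

\subsection{Semantically Flat Higher-Order GSOS Laws}

Fix a bialgebra $(X,a,c)$. A node $\mathsf g(t_1,\dots,t_k)$ of a term in
$\Ss X$ determines the configuration
$\mathsf g(\hat a\,t_1,\dots,\hat a\,t_k)$. We classify terms by the
configurations at their nodes. Given $S\mono X$, a set $\mathcal W$ of
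predicates on $\Sigma X$, and $U\mono\Sigma X$, define two predicates on
$\Ss X$:
\begin{align*}
 \Tm(S,\mathcal W)&=\mu Z.\ \eta[S]\vee
   \textstyle\bigvee_{W\in\mathcal W}
   \kappa\bigl[\Sb Z\wedge\inv{(\Sigma\hat a)}{W}\bigr],\\
 \Hd(S,\mathcal W,U)&=\Tm(S,\mathcal W)\vee
   \kappa\bigl[\Sb\,\Tm(S,\mathcal W)\wedge\inv{(\Sigma\hat a)}{U}\bigr].
\end{align*}
The first consists of the terms with variables in $S$ and all nodes in members
of $\mathcal W$. The second also allows the head node to lie in $U$. We
abbreviate $\{W\}$ to~$W$.

\begin{definition}\label{def:ranking}
An \emph{$S$-ranking} is a family $(W_j)_{j\in J}$ of predicates on $\Sigma X$,
indexed by a well-founded strict partial order, such that for all $j$,
\[ r[\Sb S\wedge W_j]\le\Bb\bigl(S,\Hd(S,W_{\prec j},W_j)\bigr),
   \qquad\text{where } W_{\prec j}=\{W_k\mid k\prec j\}. \]
It is \emph{total} if $\bigvee_j(\Sb S\wedge W_j)=\Sb S$. The bialgebra is
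\emph{$S$-flat} if it has a total $S$-ranking. The law $\rho$ is
\emph{semantically flat} if its operational model is $\top$-flat.
\end{definition}

Relative flatness is the case in which the rank ignores the arguments.

\begin{proposition}\label{prop:relflat}
If $\rho$ is relatively flat and admits a predicate lifting, then every
$\rho$-bialgebra is $S$-flat for every logical predicate $S$.
\end{proposition}

For concrete languages, rankings have a combinatorial description. Call $\rho$
\emph{elementary} if $\C=\Set^\Ty$ for some set of sorts, $\Sigma$ is an
algebraic signature, $\Bb$ is canonical, and each $B_\tau(X,Y)$ is built from
constant sets and the sets $Y_\sigma$ by sums, products, powersets and
exponents $(-)^{X_\sigma}$. A behaviour $b$ then has \emph{successors}, each
reached by supplying a list of labels. We have $b\in\Bb(S,Q)$ iff all
successors reached by labels in $S$ lie in $Q$.

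Let $w\in\Sb S$, and let $t\in\Ss X$ be a successor of $r(w)$ reached by labels
in $S$. For each node of $t$, we say that $w$ makes an \emph{$S$-call} to the
configuration at that node. The call is a \emph{head call} if the node is the
root, and \emph{nested} otherwise. Variables of $t$ give rise to no calls.

\begin{proposition}\label{prop:calls}
Let $\rho$ be elementary and $S$ logical. A bialgebra is $S$-flat iff no
infinite sequence of $S$-calls within $\Sb S$ contains infinitely many nested
calls.
\end{proposition}

\subsection{The Induction Principle}

\begin{lemma}\label{lem:eval}
If $a[\Sb S\wedge W]\le S$ for all $W\in\mathcal W$, then $\hat a$ maps
$\Tm(S,\mathcal W)$ into $S$, and it maps $\Hd(S,\mathcal W,U)$ into
$S\vee a[\Sb S\wedge U]$.
\end{lemma}

\begin{proof}
Put $Z=\inv{\hat a}{S}$. Then $\eta[S]\le Z$, and $\Sigma\hat a$ maps $\Sb Z$
into $\Sb S$. Since $\hat a\cdot\kappa=a\cdot\Sigma\hat a$, every
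$V\mono\Sigma X$ satisfies
\[ \hat a\bigl[\kappa[\Sb Z\wedge\inv{(\Sigma\hat a)}{V}]\bigr]
   \le a[\Sb S\wedge V]. \]
Taking $V\in\mathcal W$ shows that $Z$ is a prefixed point, so
$\Tm(S,\mathcal W)\le Z$. Taking $V=U$ then gives the second claim. \qed
\end{proof}

\begin{theorem}[Induction up to $\square$]\label{thm:upto}
Let $(X,a,c)$ be a bialgebra for any higher-order GSOS law, and let $S$ be a
locally maximal logical refinement of $P\mono X$.
\begin{enumerate}
\item[(1)] Let $(W_j)_{j\in J}$ be an $S$-ranking and put
  $A_j=a[\Sb S\wedge W_j]$. Suppose that, for each $j$, we have $A_j\le P$
  whenever $A_k\le S$ for all $k\prec j$. Then $A_j\le S$ for all $j$.
\item[(2)] If the bialgebra is $S$-flat, then
  \[ \Sb S\le\inv{a}{P}\qquad\text{implies}\qquad\Sb S\le\inv{a}{S}. \]
  For the operational model, this gives $S=P=\top$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We use well-founded induction. Assume $A_k\le S$ for all $k\prec j$, and
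put $Q=S\vee A_j$, so that $Q\le P$. By Lemma~\ref{lem:eval}, $\hat a$ maps
$\Hd(S,W_{\prec j},W_j)$ into $Q$. Hence \eqref{eq:bialg},
Definition~\ref{def:ranking} and \eqref{eq:lift} give
\[ c[A_j]=B(X,\hat a)\bigl[r[\Sb S\wedge W_j]\bigr]\le\Bb(S,Q). \]
Also $c[S]\le\Bb(S,S)\le\Bb(S,Q)$. So $Q$ is an $S$-relative invariant
contained in $P$, and $Q\le S$ by local maximality.

(2) Apply (1) to a total ranking and take the join over $j$. The last claim is
structural induction. \qed
\end{proof}

\section{Optimality}\label{sec:opt}

Throughout this section we make the following additional assumption.

\begin{assumption}\label{ass:topos}
The category $\C$ is a Grothendieck topos, $\Bb$ is canonical, and
$\Sigma+\mathrm{Id}$ has free algebras. The functors $\Sigma$ and $B(X,-)$
preserve inverse images, i.e.\ pullbacks of monos along arbitrary morphisms.
\end{assumption}

\noindent
This holds for every elementary law, and it allows presheaves and nominal sets
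as base categories. In a topos, finite meets and inverse images distribute over
joins of predicates~\cite{mm}. Hence $\Tm(S,\mathcal W)$ and
$\Hd(S,\mathcal W,U)$ depend on $\mathcal W$ only through $\bigvee\mathcal W$.

\subsection{Hereditarily Flat Terms}

In the operational model, define predicates on $\Sigma(\mS)$ by
\[ F(W,U)=\inv{r}{\Bb(\top,\Hd(\top,W,U))},\qquad
   G_\alpha=\nu U.\,F(G_{<\alpha},U), \]
where $\alpha$ is an ordinal and $G_{<\alpha}=\bigvee_{\beta<\alpha}G_\beta$.
Since $F$ is monotone, the $G_\alpha$ increase, so $G_\lambda=G_{<\lambda}$ for
some $\lambda$. This predicate $G$ of \emph{flat configurations} satisfies
\begin{equation}\label{eq:G}
 G=\nu U.\,F(G,U).
\end{equation}
The family $(G_\alpha)_{\alpha<\lambda}$ is a $\top$-ranking with join $G$.
Conversely, every member of any $\top$-ranking is contained in $G$, by
\eqref{eq:G} and well-founded induction. The predicate of \emph{hereditarily
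flat terms} is
\[ H=\mu Z.\ \iota[\Sb Z\wedge G]\ \mono\ \mS. \]
Since $\inv{\iota}{H}=\Sb H\wedge G$, structural induction gives
\begin{equation}\label{eq:flat}
 \rho\text{ is semantically flat}\iff G=\top\iff H=\top.
\end{equation}
For elementary laws, $G$ consists of the configurations that start no infinite
sequence of $\top$-calls with infinitely many nested calls (see the proof of
Proposition~\ref{prop:calls}). A term lies in $H$ iff all its subterms lie
in~$G$.

\begin{example}
Extend \xTCL{} by constants $\mathsf Y\colon(\tau\to\tau)\to\tau$ with
$\mathsf Y\xto{t}t\,(\mathsf Y\,t)$. Each $\mathsf Y$ makes a nested call to
itself, and no other configuration calls it. So $H$ consists of the terms
without $\mathsf Y$. The principle does fail here, for the predicate $P$ of
termination. If $p,q\in\square P$, then $p$ reduces to a function whose value
at $q$ is in $\square P$, so $p\,q$ terminates. Terms that are not applications
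terminate at once. Thus $(P,\square P)$ is an instance, although
$\mathsf Y\,\mathsf I$ diverges.
\end{example}

\subsection{The Converse}

Let $\rho^+$ be the law of $\Sigma+\mathrm{Id}$ that extends $\rho$ by a unary
operator $\mathsf{nop}$ which copies the behaviour of its argument. In \xTCL{}
its rules are
\[ \frac{p\,\checkmark}{\mathsf{nop}(p)\,\checkmark}\qquad
   \frac{p\to p'}{\mathsf{nop}(p)\to\mathsf{nop}(p')}\qquad
   \frac{p\xto{t}p'}{\mathsf{nop}(p)\xto{t}\mathsf{nop}(p')}. \]
In general, the new component of the law sends $(x,b)\in X\times B(X,Y)$ to
$B(X,y\mapsto\mathsf{nop}(y))(b)$. This is clearly (di)natural. We write
$i\colon\mS\to\mu(\Sigma+\mathrm{Id})$ for the inclusion of the old terms.

\begin{theorem}[Exact scope]\label{thm:exact}
Let $\rho$ be any law satisfying Assumption~\ref{ass:topos}.
\begin{enumerate}
\item[(1)] Every instance $(P,S)$ for $\rho$ satisfies $H\le S$. Every instance
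  $(P,S)$ for $\rho^+$ satisfies $H\le\inv{i}{S}$.
\item[(2)] There is an instance $(P,S)$ for $\rho^+$ with $\inv{i}{S}=H$.
\item[(3)] If $\rho$ is first-order, there is an instance $(P,S)$ for $\rho$
  with $S=H$.
\end{enumerate}
\end{theorem}

For (2), we let $S$ contain every term $\mathsf{nop}(t)$, and let an old
operation applied to arguments in $S$ belong to $S$ exactly when the
configuration is flat. We take $P$ to be the least predicate permitted by the
premise of the principle. The difficulty is local maximality. Invariance
constrains only labels in $S$, whereas flatness concerns all labels. The no-op
resolves this, since every label $t$ has the substitute
$\mathsf{nop}(t)\in S$.

\begin{corollary}\label{cor:iff}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\rho$ is semantically flat;
\item[(b)] induction up to $\square$ is sound for $\rho^+$.
\end{enumerate}
They imply that induction up to $\square$ is sound for $\rho$. If $\rho$ is
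first-order, they are equivalent to this.
\end{corollary}

Thus any condition on laws that guarantees the principle and survives the
addition of a no-op, as relative flatness does, implies semantic flatness. One
might hope to replace $\rho^+$ by $\rho$ in (b) for all laws. This is false.

\begin{example}\label{ex:accident}
Over the behaviour functor of \xTCL, take constants $\mathsf e$ of type $\unit$
and $\mathsf f$ of type $\unit\to\unit$. Add unary operations $\mathsf b$ and
$\mathsf g$ with result type $\unit$ and argument types $\unit\to\unit$ and
$\unit$, respectively. The rules are
\[ \mathsf e\,\checkmark\qquad \mathsf b(x)\to\mathsf e\qquad
   \mathsf f\xto{t}\mathsf g(t)\qquad
   \frac{x\,\checkmark}{\mathsf g(x)\,\checkmark}\qquad
   \frac{x\to x'}{\mathsf g(x)\to\mathsf b(\mathsf f)}. \]
The configuration $\mathsf f$ makes a head call to
$\mathsf g(\mathsf b(\mathsf f))$, which makes a nested call to $\mathsf f$. So
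the law is not semantically flat.

Now let $(P,S)$ be an instance. By local maximality, a term in $P$ belongs to
$S$ if all its successors along labels in $S$ do. Hence $\mathsf e\in S$. Let
$x\in S_\unit$. If $x\,\checkmark$, then $\mathsf g(x)\in S$. Otherwise
$x=\mathsf g^k(\mathsf b(\mathsf f))$ for some $k\ge0$, so $x$ equals or
reduces to $\mathsf b(\mathsf f)$. Then $\mathsf b(\mathsf f)\in S$, and again
$\mathsf g(x)\in S$. It follows that $\mathsf f\in S$, and then
$\mathsf b(\mathsf f)\in S$. So $S=\top$, and the principle is sound for this
law.
\end{example}

\subsection{Complexity}

Relative flatness of a finite specification can be decided by inspecting its
rules. No such condition can be exact. By a \emph{finite deterministic
specification} we mean a law for a finite many-sorted signature over
$B_\tau(X,Y)=Y_\tau+1$. It is given by one rule for each operation and each
choice of which of its arguments terminate.

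\begin{theorem}\label{thm:pi11}
Soundness of induction up to $\square$ for finite deterministic specifications
is $\Pi^1_1$-complete, even with only two sorts.
\end{theorem}

\section{Strong Normalization via Rankings}

We return to Assumption~\ref{ass:base}. Part~(1) of Theorem~\ref{thm:upto}
allows the premise of the principle to be proved one rank at a time. We now use
this to obtain a normalization criterion.

Let $N$ be a predicate lifting of the endofunctor $B(\mS,-)$. Thus $N$ assigns
to $Q\mono Y$ a predicate $NQ\mono B(\mS,Y)$, and $B(\mS,g)$ maps $NQ$ into
$NQ'$ whenever $g$ maps $Q$ into $Q'$. Define
\[ \Dn=\mu Z.\ \inv{\gamma}{NZ}. \]
For $B(X,Y)=Y+D(X,Y)$ and $NQ=Q+D(\mS,Y)$, this is termination. For
$B(X,Y)=\mathcal P(Y+D(X,Y))$, we can let $NQ$ require that all reducts lie in
$Q$. Then $\Dn$ is termination along every reduction path.

\begin{definition}
An $S$-ranking of the operational model is \emph{progressive} if
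\[ \Sb S\wedge W_j\le\mu U.\ \inv{r}{N\,\Hd(S,W_{\prec j},U)}
   \qquad\text{for all }j. \]
\end{definition}

\noindent
In the deterministic case, this says that a configuration cannot make reduction
steps forever without passing to a variable or to a term of lower rank.

\begin{theorem}[Strong normalization]\label{thm:sn}\leavevmode
\begin{enumerate}
\item[(1)] If $\Dn$ has a locally maximal logical refinement $S$ and there is a
  total progressive $S$-ranking, then $S=\Dn=\top$.
\item[(2)] Suppose that Assumption~\ref{ass:topos} holds, that $N$ commutes
  with inverse images, and that $NQ\wedge\Bb(\top,Q')\le N(Q\wedge Q')$ for all
  $Q,Q'$. If $\Dn=\top$, then every $\top$-ranking is progressive. Hence, for
  semantically flat laws, the condition in (1) is also necessary.
\end{enumerate}
\end{theorem}

\begin{proof}[of (1)]
We check the hypothesis of Theorem~\ref{thm:upto}(1) for $P=\Dn$. Assume
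$A_k\le S$ for all $k\prec j$, and put $U=\inv{\iota}{\Dn}$. By
Lemma~\ref{lem:eval}, $\hat\iota$ maps $\Hd(S,W_{\prec j},U)$ into $\Dn$. So
\eqref{eq:bialg} gives
\[ \inv{r}{N\,\Hd(S,W_{\prec j},U)}\le\inv{(\gamma\cdot\iota)}{N\Dn}=U. \]
Progressiveness now yields $\Sb S\wedge W_j\le U$, that is, $A_j\le\Dn$.
Therefore $A_j\le S$ for all $j$. By totality $S$ is a subalgebra, so
$S=\top$. \qed
\end{proof}

Both liftings $N$ above satisfy the conditions on $N$ in (2). The criterion
of~\cite[Sec.~5]{gsstu} applies to deterministic laws that are relatively flat,
\emph{simple} and \emph{respect weak transitions}, under further assumptions on
countable colimits. Simplicity means that an operation applied to values is a
value or reduces to a variable. Their termination predicate is the join of the
finite approximants of $\Dn$, which in a topos is $\Dn$ itself. So, under
Assumption~\ref{ass:topos}, their theorem and (2) show that every law meeting
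their criterion meets ours. The following law, for a calculus whose
normalization is due to Tait~\cite{tait}, meets only ours.

\begin{example}[System T]
Extend \xTCL{} by a type $\nat$ with $B_\nat(X,Y)=Y_\nat+1+Y_\nat$, whose three
summands give transitions $t\to t'$, $t\xto{0}$ and $t\xto{+}t'$. Add
operations $0$, $\mathsf{suc}(t)$ and $\rec(z,s,t)$, where $z\colon\tau$,
$s\colon\nat\to\tau\to\tau$ and $t\colon\nat$. Their rules are $0\xto{0}$,
$\mathsf{suc}(t)\xto{+}t$, and
\begin{gather*}
 \frac{t\to t'}{\rec(z,s,t)\to\rec(z,s,t')}\qquad
 \frac{t\xto{0}}{\rec(z,s,t)\to z}\\[1ex]
 \frac{t\xto{+}t'}{\rec(z,s,t)\to s\,t'\,\rec(z,s,t')}.
\end{gather*}
Add also the curried forms $\mathsf{Suc}\xto{t}\mathsf{suc}(t)$,
$\mathsf R\xto{z}\mathsf R'(z)$, $\mathsf R'(z)\xto{s}\mathsf R''(z,s)$ and
$\mathsf R''(z,s)\xto{t}\rec(z,s,t)$. Because of the last rule for $\rec$, the
law is neither relatively flat nor simple.

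Put $(NQ)_\nat=Q_\nat+1+Q_\nat$, and use the deterministic lifting at all other
types. Then $t\in\Dn_\nat$ iff the sequence of $\to$ and $\xto{+}$ steps from
$t$ is finite; let $|t|$ be its length. Let $S=\square\Dn$. Give applications
rank $0$, give $\rec(z,s,t)$ rank $1+|t|$ if $t\in\Dn$ and rank $0$ otherwise,
and give all other configurations rank $\omega$.

Consider configurations in $\Sb S$. The variables in their successors along
labels in $S$ lie in $S$, since $S$ is logical. An application makes only head
calls to applications. All calls of $\rec(z,s,t)$ have smaller rank. The only
other nested calls are from $\mathsf S''(p,q)$ to applications. So we have a
total $S$-ranking. For progressiveness, treat $p\,q$ by induction on the number
of reductions from $p\in S\le\Dn$. The successor of $\rec(z,s,t)$ is a variable
or a term of lower rank, and that of $\mathsf{suc}(t)$ is a variable. On the
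remaining configurations $N$ imposes no condition.

By Theorem~\ref{thm:sn}, $S=\Dn=\top$. In particular, our ranking is a total
$\top$-ranking. So System~T is semantically flat, and induction up to $\square$
is sound in it for \emph{every} predicate.
\end{example}

\section{Conclusion and Future Work}

Semantic flatness suffices for induction up to $\square$. Under
Assumption~\ref{ass:topos} it is also necessary, for first-order laws as they
stand and for higher-order laws once a no-op is added. For laws that are not
semantically flat, the principle still reaches all hereditarily flat terms.

Example~\ref{ex:accident} shows that a higher-order law can satisfy the
principle merely because it lacks suitable labels. We have not given an
intrinsic description of such laws. We have also not treated the variant of the
principle for $\lambda$-laws in~\cite{gsstu}, where it should be possible to
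apply Theorem~\ref{thm:upto} to the part of the law without binders. Another
question is whether rankings can replace relative flatness in the construction
of denotational models in~\cite{gptuv}.

\appendix
\section{Omitted Details and Proofs}

\subsection*{Proof of Lemma~\ref{lem:morph}}

We first record the only consequence of (di)naturality that we need.

\begin{lemma}\label{lem:transport}
Let $h\colon X'\to X$, $x\colon Z\to X'$, $b'\colon Z\to B(X',X')$ and
$b\colon Z\to B(X,X)$ satisfy $B(X',h)\cdot b'=B(h,X)\cdot b$. Then
\[ B(X',\Ss h)\cdot\tilde\rho_{X'}\cdot\Sigma\langle x,b'\rangle
  =B(h,\Ss X)\cdot\tilde\rho_X\cdot\Sigma\langle h\cdot x,b\rangle. \]
\end{lemma}

\begin{proof}
By naturality, the hypothesis and dinaturality, in this order,
\begin{align*}
 &B(X',\Ss(h+h))\cdot\rho_{X',X'}\cdot\Sigma\langle x,b'\rangle\\
 &\quad=B(X',\Ss(h+X))\cdot\rho_{X',X}\cdot
        \Sigma\langle x,B(X',h)\cdot b'\rangle\\
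 &\quad=B(X',\Ss(h+X))\cdot\rho_{X',X}\cdot\Sigma(X'\times B(h,X))\cdot
        \Sigma\langle x,b\rangle\\
 &\quad=B(h,\Ss(X+X))\cdot\rho_{X,X}\cdot\Sigma\langle h\cdot x,b\rangle.
\end{align*}
Now postcompose with $B(X',\Ss\nabla)$. \qed
\end{proof}

The first part of Lemma~\ref{lem:morph} is the case $x=\id$, $b'=c'$,
$b=c\cdot h$. For the second, let $h\colon\mS\to X$ be an algebra morphism and
let $x\colon Z\mono\mS$ be the equalizer of $B(\mS,h)\cdot\gamma$ and
$B(h,X)\cdot c\cdot h$. Apply Lemma~\ref{lem:transport} with
$b'=\gamma\cdot x$ and $b=c\cdot h\cdot x$, and postcompose with
$B(\mS,\hat a)$. Using \eqref{eq:bialg} and
$\hat a\cdot\Ss h=h\cdot\hat\iota$, we obtain
\[ B(\mS,h)\cdot\gamma\cdot\iota\cdot\Sigma x
  =B(h,X)\cdot c\cdot h\cdot\iota\cdot\Sigma x. \]
So $Z$ is a subalgebra of $\mS$, and $Z=\top$. \qed

\subsection*{Proof of Proposition~\ref{prop:relflat}}

Let $W_j$ be the coproduct injection $\inj_j\colon\Sigma_jX\mono\Sigma X$. By
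extensivity, $\Sigma_jS\to\Sigma_jX$ is the pullback of $\Sigma S\to\Sigma X$
along $\inj_j$. Images are pullback-stable, so
$\Sb S\wedge W_j=\inj_j[\Sb_jS]$. The join of these predicates is $\Sb S$.

We have
\[ r\cdot\inj_j=B(X,\varepsilon_j\cdot E_j\nabla)\cdot\rho^j_{X,X}\cdot
   \Sigma_j\langle\id,c\rangle. \]
Since $S$ is logical, $\langle\id,c\rangle$ maps $S$ into $S\times\Bb(S,S)$.
Moreover $\rho^j$ lifts, and $\nabla$ maps $S+S$ into $S$. By \eqref{eq:lift},
it therefore suffices to show that $\varepsilon_j$ maps $\overline E_jS$ into
$\Hd(S,W_{\prec j},W_j)$.

Put $Z=\Tm(S,W_{\prec j})$, and let $\ell\colon\Ss_{\prec j}X\to\Ss X$ be the
canonical map, so that
$\varepsilon_j=[\ell,\kappa\cdot\inj_j\cdot\Sigma_j\ell]$. For every $k$,
naturality of $\inj_k$ shows that
\begin{equation}\label{eq:summand}
 \kappa\cdot\inj_k\text{ maps }\Sb_kZ\text{ into }
 \kappa\bigl[\Sb Z\wedge\inv{(\Sigma\hat a)}{W_k}\bigr].
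\end{equation}
For $k\prec j$ the latter predicate is contained in $Z$. So $\inv{\ell}{Z}$ is
a $\Sigma_{\prec j}$-subalgebra containing $\eta[S]$, and hence it contains
$\overline{\Ss_{\prec j}}S$. This settles the first summand of
$\overline E_jS$. The second then follows from \eqref{eq:summand} with $k=j$.
\qed

\subsection*{Auxiliary Results under Assumption~\ref{ass:topos}}

Inverse images in a topos preserve the Heyting implication $\Rightarrow$ of
predicates~\cite{mm}. By assumption, $\Sb$ and $\Bb(S,-)$ preserve $\top$ and
binary meets, and
\[ \Sb(\inv{g}{Q})=\inv{(\Sigma g)}{\Sb Q},\qquad
   \Bb(S,\inv{g}{Q})=\inv{B(X,g)}{\Bb(S,Q)}. \]
By Lambek's lemma, $[\eta,\kappa]\colon X+\Sigma\Ss X\to\Ss X$ is an
isomorphism. So predicates on $\Ss X$ can be compared by comparing their
inverse images under $\eta$ and $\kappa$. Those of $\Tm(S,W)$ and
$\Hd(S,W,U)$ under $\eta$ are $S$, and
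\begin{equation}\label{eq:unfold}
\begin{aligned}
 \inv{\kappa}{\Tm(S,W)}&=\Sb\,\Tm(S,W)\wedge\inv{(\Sigma\hat a)}{W},\\
 \inv{\kappa}{\Hd(S,W,U)}&=\Sb\,\Tm(S,W)\wedge\inv{(\Sigma\hat a)}{W\vee U}.
\end{aligned}
\end{equation}
For an algebra morphism $h\colon(X',a')\to(\mS,\iota)$, write
$W^h=\inv{(\Sigma h)}{W}$ for $W\mono\Sigma(\mS)$ and $Z^h=\inv{(\Ss h)}{Z}$
for $Z\mono\Ss(\mS)$. The inverse images of $\Tm(\top,W)^h$ and
$\Hd(\top,W,U)^h$ under $\eta$ are $\top$. Since
$\hat\iota\cdot\Ss h=h\cdot\hat a'$, equations \eqref{eq:unfold} give
\begin{equation}\label{eq:unfoldh}
\begin{aligned}
 \inv{\kappa}{\Tm(\top,W)^h}
   &=\Sb(\Tm(\top,W)^h)\wedge\inv{(\Sigma\hat a')}{W^h},\\
 \inv{\kappa}{\Hd(\top,W,U)^h}
   &=\Sb(\Tm(\top,W)^h)\wedge\inv{(\Sigma\hat a')}{W^h\vee U^h}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:compare}
Let $Z_1,Z_2\mono\Ss X$ and $V\mono\Sigma\Ss X$ satisfy
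\[ \inv{\eta}{Z_1}\le\inv{\eta}{Z_2},\qquad
   \inv{\kappa}{Z_1}\le\Sb Z_1\wedge V,\qquad
   \Sb Z_2\wedge V\le\inv{\kappa}{Z_2}. \]
Then $Z_1\le Z_2$.
\end{lemma}

\begin{proof}
Put $E=(Z_1\Rightarrow Z_2)$. Then $\inv{\eta}{E}=\top$, and
\[ \Sb E\wedge\inv{\kappa}{Z_1}\le\Sb(E\wedge Z_1)\wedge V
   \le\Sb Z_2\wedge V\le\inv{\kappa}{Z_2}. \]
So $\Sb E\le\inv{\kappa}{E}$, and $E=\top$ by structural induction. \qed
\end{proof}

\begin{lemma}\label{lem:vars}
In any bialgebra, if $S_0\le S$ and $c[S_0]\le\Bb(S,S)$, then
$r[\Sb S_0]\le\Bb(S,\Tm(S,\top))$.
\end{lemma}

\begin{proof}
Let $x\colon S_0\mono S$ and $s\colon S\mono X$ be the inclusions, and put
$b=c\cdot s\cdot x$. By the definition of the canonical lifting, there is
$b'\colon S_0\to B(S,S)$ with $B(S,s)\cdot b'=B(s,X)\cdot b$.
Lemma~\ref{lem:transport} with $h=s$ shows that
$B(s,\Ss X)\cdot r\cdot\Sigma(s\cdot x)$ factors through $B(S,\Ss s)$. Finally,
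$\Ss s$ factors through $\Tm(S,\top)$, which is a subalgebra containing
$\eta[S]$. \qed
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $h\colon(X',a',c')\to(\mS,\iota,\gamma)$ be a bialgebra morphism, and let
$S_0\le S$ be predicates on $X'$ with $c'[S_0]\le\Bb(S,S)$. Then for all
$W,U\mono\Sigma(\mS)$,
\[ r'\bigl[\Sb S_0\wedge F(W,U)^h\bigr]\le\Bb\bigl(S,\Hd'(S,W^h,U^h)\bigr). \]
\end{lemma}

\begin{proof}
Put $M=\Tm'(S,\top)$ and $K=\Hd(\top,W,U)$. By Lemma~\ref{lem:vars}, $r'$ maps
$\Sb S_0$ into $\Bb(S,M)$. By Lemma~\ref{lem:morph},
$B(X',\Ss h)\cdot r'=B(h,\id)\cdot r\cdot\Sigma h$, and by \eqref{eq:lift} this
morphism maps $F(W,U)^h$ into $\Bb(S,K)$. So $r'$ maps $F(W,U)^h$ into
$\Bb(S,K^h)$. As $\Bb(S,-)$ preserves binary meets, it remains to show
$M\wedge K^h\le\Hd'(S,W^h,U^h)$.

Put $Z_1=M\wedge\Tm(\top,W)^h$. By \eqref{eq:unfold} and \eqref{eq:unfoldh},
\[ \inv{\eta}{Z_1}=S,\qquad
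   \inv{\kappa}{Z_1}=\Sb Z_1\wedge\inv{(\Sigma\hat a')}{W^h}. \]
Lemma~\ref{lem:compare} therefore gives $Z_1\le\Tm'(S,W^h)$. Consequently,
\[ \inv{\kappa}{M\wedge K^h}=\Sb Z_1\wedge\inv{(\Sigma\hat a')}{W^h\vee U^h}
   \le\inv{\kappa}{\Hd'(S,W^h,U^h)}. \]
Under $\eta$, both $M\wedge K^h$ and $\Hd'(S,W^h,U^h)$ have inverse image $S$.
\qed
\end{proof}

\begin{lemma}\label{lem:reach}
Let $h$ be as in Lemma~\ref{lem:transfer}, and let $S$ be a locally maximal
logical refinement of $P\mono X'$ with $a'[\Sb S]\le P$. Then
$a'[\Sb S\wedge G^h]\le S$.
\end{lemma}

\begin{proof}
We have $G_\alpha=F(G_{<\alpha},G_\alpha)$. So Lemma~\ref{lem:transfer} with
$S_0=S$ shows that $(G_\alpha^h)_{\alpha<\lambda}$ is an $S$-ranking. Apply
Theorem~\ref{thm:upto}(1) and take the join over $\alpha$. \qed
\end{proof}

\subsection*{Proof of Proposition~\ref{prop:calls}}

Given an $S$-ranking, a call from a configuration in $\Sb S\wedge W_j$ leads to
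some $W_k$ with $k\preceq j$, and with $k\prec j$ if the call is nested. By
well-foundedness, no sequence of calls within $\Sb S$ that starts in some $W_j$
has infinitely many nested calls. This proves one implication.

Conversely, suppose that there is no such sequence. For $w,w'\in\Sb S$, write
$w>w'$ if a finite sequence of $S$-calls within $\Sb S$, at least one of them
nested, leads from $w$ to $w'$. This relation is well-founded. Give $w\in\Sb S$
the rank $1+\alpha$, where $\alpha$ is its ordinal height, and give all other
configurations rank $0$. Nested calls decrease the rank. Head calls do not
increase it: if $w$ calls $w'$ and $w'>w''$, then $w>w''$. By
Lemma~\ref{lem:vars}, the variables of the successors in question lie in $S$.
So the sets of configurations of each rank form a total $S$-ranking.

For $S=\top$ and without any hypothesis, the same construction ranks the
configurations that start no sequence with infinitely many nested calls, since
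these are closed under calls. Together with the first paragraph, this gives the
description of $G$ in Section~\ref{sec:opt}. \qed

\subsection*{Proof of Theorem~\ref{thm:exact}}

By the definition of $\rho^+$, a $\rho^+$-bialgebra is a $\rho$-bialgebra
$(X,a,c)$ together with a map $n\colon X\to X$ such that
$c\cdot n=B(X,n)\cdot c$. Let $(T',[a',n],\gamma')$ be the operational model of
$\rho^+$. Then $[a',n]$ is an isomorphism, $(T',a',\gamma')$ is a
$\rho$-bialgebra, and
\begin{equation}\label{eq:nop}
 \gamma'\cdot n=B(T',n)\cdot\gamma'.
\end{equation}
The triple $(\mS,[\iota,\id],\gamma)$ is also a $\rho^+$-bialgebra. By
Lemma~\ref{lem:morph} for $\rho^+$, the algebra morphism $e\colon T'\to\mS$,
which erases no-ops, is a bialgebra morphism. In particular, it is a morphism
of $\rho$-bialgebras. We have $e\cdot n=e$, and $e\cdot i=\id$ by initiality.
So $d=n\cdot i$ satisfies $e\cdot d=\id$.

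\smallskip\noindent\emph{Part (1).}
For an instance for $\rho$, Lemma~\ref{lem:reach} with $h=\id$ gives
$\iota[\Sb S\wedge G]\le S$. Hence $H\le S$. For an instance for $\rho^+$, it
gives $a'[\Sb S\wedge G^e]\le S$. Now $\Sigma i$ maps
$\Sb(\inv{i}{S})\wedge G$ into $\Sb S\wedge G^e$, and
$i\cdot\iota=a'\cdot\Sigma i$. So $\inv{i}{S}$ is a prefixed point of the map
defining $H$, and $H\le\inv{i}{S}$.

\smallskip\noindent\emph{Part (2).}
Define predicates on $T'$ by
\[ S=\mu Z.\ n[\top]\vee a'[\Sb Z\wedge G^e],\qquad P=n[\top]\vee a'[\Sb S]. \]
Since $[a',n]$ is an isomorphism,
\begin{equation}\label{eq:SP}
 \inv{n}{S}=\inv{n}{P}=\top,\qquad
 \inv{(a')}{S}=\Sb S\wedge G^e,\qquad
 \inv{(a')}{P}=\Sb S.
\end{equation}
Thus $S\le P$, and all operations send arguments in $S$ to $P$. Pulling back
the middle equation along $\Sigma i$ gives
$\inv{\iota}{\inv{i}{S}}=\Sb(\inv{i}{S})\wedge G$. The predicate $H$ satisfies
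the same equation. So $\inv{i}{S}=H$, by Lemma~\ref{lem:compare} applied in
both directions to $\mS=\Ss0$. It remains to show that $S$ is logical and
locally maximal.

\smallskip\noindent\emph{$S$ is logical.}
Put $S_0=S\wedge\inv{(\gamma')}{\Bb(S,S)}$. It suffices to show that $S_0$ is a
prefixed point of the map defining $S$.

Since $n$ maps $\top$ into $S$, the morphism $B(T',n)$ maps $\top=\Bb(S,\top)$
into $\Bb(S,S)$. By \eqref{eq:nop}, $n[\top]\le S_0$.

Next, $G=F(G,G)$ by \eqref{eq:G}. So Lemma~\ref{lem:transfer} shows that $r'$
maps $\Sb S_0\wedge G^e$ into $\Bb(S,\Hd'(S,G^e,G^e))$. By \eqref{eq:SP} and
Lemma~\ref{lem:eval}, $\hat a'$ maps $\Hd'(S,G^e,G^e)$ into $S$. Hence
$\gamma'\cdot a'=B(T',\hat a')\cdot r'$ maps $\Sb S_0\wedge G^e$ into
$\Bb(S,S)$. Together with \eqref{eq:SP}, this gives
$a'[\Sb S_0\wedge G^e]\le S_0$.

\smallskip\noindent\emph{$S$ is locally maximal.}
Let $Q\le P$ be an $S$-relative invariant. Put $V=\inv{(a')}{Q}$ and
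$U=(\Sigma e)[V]$. Then $V\le\Sb S\wedge U^e$ by \eqref{eq:SP}. We show
$U\le G$ by coinduction.

First, $Z_1=\inv{(\hat a')}{S}$ satisfies
$\inv{\kappa}{Z_1}=\Sb Z_1\wedge\inv{(\Sigma\hat a')}{G^e}$ by \eqref{eq:SP}.
So $Z_1\le\Tm(\top,G)^e$ by \eqref{eq:unfoldh} and Lemma~\ref{lem:compare}. For
$Z=\inv{(\hat a')}{Q}$, it follows that
\[ \inv{\kappa}{Z}=\inv{(\Sigma\hat a')}{V}
   \le\Sb Z_1\wedge\inv{(\Sigma\hat a')}{U^e}
   \le\inv{\kappa}{\Hd(\top,G,U)^e}. \]
As $\inv{\eta}{\Hd(\top,G,U)^e}=\top$, we conclude that $\Ss e$ maps $Z$ into
$\Hd(\top,G,U)$.

Second, $B(T',\hat a')\cdot r'=\gamma'\cdot a'$ maps $V$ into $\Bb(S,Q)$, since
$Q$ is an invariant. So $r'$ maps $V$ into $\Bb(S,Z)$.

Third, $d=n\cdot i$ maps $\top$ into $S$. So by \eqref{eq:lift}, the morphism
$B(d,\Ss e)$ maps $\Bb(S,Z)$ into $\Bb(\top,\Hd(\top,G,U))$. By
Lemma~\ref{lem:morph},
\[ B(d,\Ss e)\cdot r'=B(d,\id)\cdot B(e,\id)\cdot r\cdot\Sigma e
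   =r\cdot\Sigma e. \]
Therefore $r\cdot\Sigma e$ maps $V$ into $\Bb(\top,\Hd(\top,G,U))$. This says
$U\le F(G,U)$, so $U\le G$ by \eqref{eq:G}. Hence
$\inv{(a')}{Q}\le\Sb S\wedge G^e=\inv{(a')}{S}$. Since also
$\inv{n}{S}=\top$, we obtain $Q\le S$.

\smallskip\noindent\emph{Part (3).}
Repeat the proof of (2) with $T'=\mS$, $a'=\iota$ and $e=i=\id$, omitting
everything that involves $n$. Then $S=H$ and $P=\iota[\Sb H]$. The map $d$ was
used only to pass from $\Bb(S,-)$ to $\Bb(\top,-)$, and for a first-order law
these coincide. \qed

\subsection*{Proof of Corollary~\ref{cor:iff}}

Assume (a), so that $G=\top$, and let $(P,S)$ be an instance for $\rho^+$. By
Lemma~\ref{lem:reach}, $a'[\Sb S]\le S$. The predicate $Q=S\vee n[S]$ is
contained in $P$. By \eqref{eq:nop} and \eqref{eq:lift},
\[ \gamma'[n[S]]\le B(T',n)[\Bb(S,S)]\le\Bb(S,Q). \]
So $Q$ is an $S$-relative invariant, and $n[S]\le S$. Thus $S$ is a subalgebra
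of $T'$, and $S=\top$. This proves (b).

If (b) holds, Theorem~\ref{thm:exact}(2) gives $H=\top$, which is (a) by
\eqref{eq:flat}. The remaining claims follow from \eqref{eq:flat} and parts (1)
and (3) of Theorem~\ref{thm:exact}. \qed

\subsection*{Proof of Theorem~\ref{thm:pi11}}

By Corollary~\ref{cor:iff} and Proposition~\ref{prop:calls}, soundness means
that no infinite sequence of calls has infinitely many nested calls. The calls
of a configuration are computable from the specification, so this is a
$\Pi^1_1$ property.

For hardness, we use that well-foundedness of a recursively enumerable relation
$R$ on $\mathbb N$, given by an index, is
$\Pi^1_1$-complete~\cite[Ch.~16]{rogers}. From the index we can compute a
machine with $k\ge2$ counters~\cite{minsky} that never halts and has states
$u_0$ and $p$ with the following property. Started in $u_0$ with counters
$(m,0,\dots,0)$, it visits $p$ with exactly those values $m'$ in the second
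counter for which $m'\mathrel{R}m$. The instruction at $p$ is a jump to a
state~$p'$.

Take two sorts $\nat$ and $o$. The operations are $0\colon\nat$,
$\mathsf s\colon\nat\to\nat$, $\mathsf z\colon o$, and
$u\colon\nat^k\times o\to o$ for each state $u$. Put $0\,\checkmark$,
$\mathsf z\,\checkmark$ and $\mathsf s(x)\to x$. An instruction at $u$ that
increments counter $l$ and goes to $u'$ becomes
\[ u(\vec x,y)\to u'(\dots,\mathsf s(x_l),\dots,y). \]
An instruction that decrements counter $l$ and goes to $u'$, or goes to $u''$
if the counter is zero, becomes
\[ \frac{x_l\to x_l'}{u(\vec x,y)\to u'(\dots,x_l',\dots,y)}\qquad
   \frac{x_l\,\checkmark}{u(\vec x,y)\to u''(\vec x,y)}. \]
The rule for $p$ is
$p(\vec x,y)\to p'(\vec x,u_0(x_2,0,\dots,0,\mathsf z))$.

The closed terms of sort $\nat$ are the numerals, and $0$, $\mathsf s$ and
$\mathsf z$ make no calls. So an infinite sequence of calls involves only state
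symbols. Its head calls are steps of the machine. Its nested calls lead from
$p$ to the initial configuration for the value of the second counter. From the
first nested call onwards, the values at successive nested calls thus form an
$R$-descending sequence, and every $R$-descending sequence arises in this way.
Hence the principle is sound for this specification iff $R$ is well-founded.
\qed

\subsection*{Proof of Theorem~\ref{thm:sn}(2)}

Let $(W_j)$ be a $\top$-ranking and fix $j$. Write
$K(U)=\Hd(\top,W_{\prec j},U)$ and $Z=\mu U.\,\inv{r}{NK(U)}$. Let $E\mono\mS$
be the predicate with $\inv{\iota}{E}=(W_j\Rightarrow Z)$.

We have $\inv{\kappa}{\inv{\hat\iota}{E}}
=\inv{(\Sigma\hat\iota)}{W_j\Rightarrow Z}$. So \eqref{eq:unfold} and
distributivity give $\inv{\hat\iota}{E}\wedge K(W_j)\le K(Z)$. Using
\eqref{eq:bialg}, the ranking condition and the assumptions on $N$, we obtain
\begin{align*}
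 \inv{(\gamma\cdot\iota)}{NE}\wedge W_j
 &\le\inv{r}{N(\inv{\hat\iota}{E})\wedge\Bb(\top,K(W_j))}\\
 &\le\inv{r}{N(\inv{\hat\iota}{E}\wedge K(W_j))}\\
 &\le\inv{r}{NK(Z)}=Z.
\end{align*}
Hence $\inv{\gamma}{NE}\le E$, and so $\top=\Dn\le E$. This means $W_j\le Z$,
so the ranking is progressive.

Finally, $\top$ is a locally maximal logical refinement of $\Dn=\top$, because
$\Bb(\top,\top)=\top$. A semantically flat law has a total $\top$-ranking,
which we have just shown to be progressive. \qed

\end{document}
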